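# Three energies determine isochrony

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hénon's isochrone potentials have been classified under the hypothesis that, at every energy, the radial period is independent of the angular momentum. We prove that three energies suffice. For a real-analytic potential they may be arbitrarily far apart. For a merely continuous potential they must lie in an explicit window, whose width is optimal up to a factor less than 5. Two energies do not suffice, even for analytic potentials of positive density. We also obtain a three-energy version of Bertrand's theorem.

## 1. Introduction

Let $\psi(r)$ be a continuous radial potential. In Hénon's variables
$$x=2r^2,\qquad Y(x)=2r^2\psi(r),\qquad W_\xi(x)=Y(x)-\xi x,$$
a particle of energy $\xi$ and angular momentum $\Lambda$ obeys $\dot x^2/16=-\Lambda^2-W_\xi(x)$.

By an *orbit* we mean an interval $[x_-,x_+]$ with $W_\xi=-\Lambda^2$ at its ends and $W_\xi<-\Lambda^2$ inside. We allow $x_-=0$ when $Y$ extends continuously to $0$. The radial period is
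$$\tau=\frac12\int_{x_-}^{x_+}\frac{dx}{\sqrt{-\Lambda^2-W_\xi(x)}}.$$

Call $\psi$ *parabolic* if the graph of $Y$ is a convex arc of a parabola. Up to adding $A+B/r^2$, the parabolic potentials are the harmonic, Kepler, Hénon, bounded and hollowed potentials [2, 3]:
$$\mu r^2,\qquad -\frac\mu r,\qquad -\frac{\mu}{b+\sqrt{b^2+r^2}},\qquad \frac{\mu}{b+\sqrt{b^2-r^2}},\qquad -\frac{\mu\sqrt{r^2-b^2}}{r^2}.$$

### Previous results

The classification theorem says that $\tau$ depends only on $\xi$ if and only if $\psi$ is parabolic. It goes back to Hénon [1]. Simon-Petit, Perez and Duval [2] proved it for analytic potentials and described the first four families. Ramond and Perez [3] gave a geometric proof and added the fifth family. Other proofs are in [4, 5]. Saa and Venegeroles [6] treat $C^1$ potentials, but note that their exclusion of further solutions is not rigorous.

All these arguments use a continuum of energies. The related Archimedean characterizations of parabolas [7] likewise use a continuum of chord directions. Asselle and Baranzini [8] studied a different finite-energy question, namely when all orbits are closed. They found an infinite-dimensional family of central potentials with this property at one energy, and treated several energies for deformed metrics. I know of no earlier classification of isochrone potentials from finitely many energies.

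### New results

**Theorem A.** *Let $\psi$ be real analytic on an open interval $I\subset(0,\infty)$. Suppose that three distinct energies $\xi$ each have the following properties:*

1. *The function $r^2(\xi-\psi(r))$ has a positive maximum on $I$, attained at exactly one radius.*
2. *The orbits of energy $\xi$ sufficiently close to the circular orbit at that radius all have the same radial period.*

*Then $\psi$ is parabolic on $I$.*

Condition 1 says that a single circular orbit maximizes the angular momentum at energy $\xi$. It holds at the energy of every circular orbit if $(r^3\psi')'>0$, that is, if $Y''>0$. This includes the potentials of positive mass densities.

**Theorem B.** *Let $\psi$ be continuous. Let $r_-<r_+$ be the apsidal radii of an orbit of energy $\xi_0$, and let $\xi_0<\xi_1<\xi_2$. Suppose that for each $i$, all orbits of energy $\xi_i$ in the shell $r_-<r<r_+$ have the same finite radial period $\tau_i$. If*
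$$\xi_2-\xi_0\le\frac13\,\frac{r_+^2-r_-^2}{\tau_0^2},\tag{1}$$
*then $\psi$ is parabolic on the shell.*

Theorem B assumes no differentiability, monotonicity or convexity. In particular, it extends the classical theorem to continuous potentials. Neither theorem assumes a relation among the three periods or an arithmetic condition on the energies.

**Theorem C (sharpness).**

(a) *Let $\psi_{\rm He}=-1/(1+\sqrt{1+r^2})$ and $\psi_{\rm He}(0)<\xi_0<\xi_2<\psi_{\rm He}(r_{\max})$. On the ball $r\le r_{\max}$ there are non-parabolic analytic radial potentials in which all orbits of energy $\xi_0$ or $\xi_2$ have the same radial period as in $\psi_{\rm He}$. They can be taken arbitrarily $C^\infty$-close to $\psi_{\rm He}$, and hence of positive density.*

(b) *Let $\xi_0<\dots<\xi_N<0$ with $|\xi_j|>2|\xi_{j+1}|$. There are $C^\infty$ perturbations of $-1/r$, not parabolic on $r<1/|\xi_0|$, in which all orbits of each energy $\xi_j$ have the Keplerian radial period.*

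(c) *Theorem B is false if $1/3$ is replaced by any constant greater than $\pi^2/6$.*

**Corollary D.** *Let $\psi$ be analytic on $I$, and let three distinct energies satisfy condition 1. Suppose that at each of them the motions near the circular orbit are periodic in space with a common period, which may depend on the energy. Then $\psi=A+\mu r^2$ or $\psi=A-\mu/r$, with $\mu>0$.*

### Method

Isochrony at energy $\xi$ prescribes the lengths of the chords of slope $\xi$ of the graph of $Y$, up to two constants. Our problem is thus related to Hammer's X-ray problem. From that subject [9, 10] we borrow the idea of transporting intersection points and enclosed areas along chords.

Here, however, no comparison curve is given: three energies supply six constants, while parabolas have four parameters. We first prove that the six constants come from one parabola. For Theorem A we do this by continuing the curve to infinity. For Theorem B we use Chebyshev's alternation argument. A twist computation then forces the curve to equal that parabola.

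## 2. Chord maps

The first lemma is the classical Abel inversion [11, §12], stated without smoothness assumptions.

**Lemma 1.** *Let $W$ be continuous on a compact interval, equal to $H$ at the ends and less than $H$ inside. Put $m=\min W$ and let $0<\tau<\infty$. The following are equivalent.*

(i) *For $m<h<H$, every component $J$ of $\{W<h\}$ satisfies $\frac12\int_J(h-W)^{-1/2}dx=\tau$.*

(ii) *$W$ strictly decreases and then strictly increases, and $\{W\le h\}$ has length $\frac{4\tau}{\pi}\sqrt{h-m}$ for $m\le h\le H$.*

*Proof.* Assume (i). Suppose that some sublevel set has two components, and let $h_*<H$ be the maximum of $W$ between them. For $h>h_*$, one component of $\{W<h\}$ contains two components of $\{W<h_*\}$. Fatou's lemma as $h\downarrow h_*$ gives $\tau\ge2\tau$, which is absurd. So the sublevel sets are intervals.

By Tonelli's theorem,
$$\pi\,|\{W<h\}|=\int_m^h\frac{dk}{\sqrt{h-k}}\int_{\{W<k\}}\frac{dx}{\sqrt{k-W}}=4\tau\sqrt{h-m}.$$
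This is continuous in $h$ and tends to $0$ as $h\downarrow m$, so $W$ is constant on no interval. This gives (ii).

Conversely, under (ii) the integral in (i) depends only on the distribution function of $W$, and so equals its value $\tau$ for the quadratic well of the same widths. ∎

We call such a $W$ an *isochronous well*. If $W_{\xi_i}$ has an isochronous well with minimum $m_i$ and period $\tau_i$, put
$$\ell_i(x,y)=y-\xi_ix-m_i,\qquad S_i(P)=P+\frac{4\tau_i}{\pi}\sqrt{\ell_i(P)}\;(1,\xi_i).$$
The *chord map* $S_i$ preserves $\ell_i$. It is a homeomorphism of $\{\ell_i\ge0\}$ and an analytic diffeomorphism of $\{\ell_i>0\}$. The length condition in (ii) says that $S_i$ carries the graph of $Y$ over the left half of the well onto the graph over the right half.

### A normal form for two energies

Our model is the parabola $\mathcal P=\{y=X^2\}$. For $a\ge0$, put
$$L_a=y-2aX+a^2,\qquad R_a(P)=P+2\sqrt{L_a(P)}\;(1,2a).$$
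Then $R_a$ is the chord map of $\mathcal P$ for the slope $2a$.

Given $S_0$, replace $y$ by a positive multiple of $\ell_0$, and $x$ by an increasing affine function of $x$, so that $S_0(x,y)=(x+2\sqrt y,\,y)$. The chord map of an energy $\xi>\xi_0$ then has the form
$$S(P)=P+c\sqrt{\ell(P)}\;(1,\varepsilon),\qquad \ell=y-\varepsilon x-m,$$
where $c>0$ and $\varepsilon>0$ is proportional to $\xi-\xi_0$.

**Lemma 2.** *Define*
$$\lambda=(2/c)^{2/3},\qquad a=\frac{\varepsilon}{2\lambda},\qquad \beta=\frac{1-\lambda}{\varepsilon},\qquad \alpha=-\frac{m+\lambda a^2}{\varepsilon},\qquad X=x-\alpha-\beta y.$$
*In the coordinates $(X,y)$ we have $S_0=R_0$, $S=R_a$ and $\ell=\lambda L_a$. Moreover, $\mathcal P$ is the only parabola with chord maps $S_0$ and $S$.*

*Proof.* Substitution gives $S_0=R_0$ and $\ell=\lambda L_a$. The map $S$ preserves $L_a$ and increases $X$ by $\lambda c\sqrt\ell=2\sqrt{L_a}$. Hence $S=R_a$.

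A parabola with chord map $S_0$ has the form $(x,y)=(z+\alpha'+\beta'z^2,\,z^2)$. If $\ell$ has a minimum on it, then $\lambda'=1-\varepsilon\beta'>0$. Its constants for the slope $\varepsilon$ are $c'=2\lambda'^{-3/2}$ and $m'=-\varepsilon\alpha'-\varepsilon^2/(4\lambda')$. So $(c',m')=(c,m)$ forces $(\alpha',\beta')=(\alpha,\beta)$. ∎

We record that
$$\frac1{2a}=\frac1\varepsilon-\beta.\tag{2}$$

On $y\ge0$ use the coordinates $u=\sqrt y$ and $g=X-u$, so that the right half of $\mathcal P$ is $\{g=0\}$. For $a>0$, the injective map $\Phi_a=R_a\circ R_0^{-1}$ sends $(u,g)$ to $(v,g')$, where
$$s=\sqrt{(u+a)^2-2ag},\qquad v=\sqrt{u^2+4as},\qquad g'=g+2s-u-v.\tag{3}$$
In particular $\Phi_a(u,0)=(u+2a,0)$. So for $a,b>0$ the commutator
$$\Psi=(\Phi_a\Phi_b)^{-1}\Phi_b\Phi_a$$
is analytic near each point $(u,0)$ with $u>0$, and fixes that point.

### Two dynamical lemmas

**Lemma 3 (twist).** *Let $a\ne b$ be positive. Let $\gamma$ be a continuous curve with $g=0$ and $u>0$ at $\gamma(t_*)$. Suppose that $\Psi\circ\gamma=\gamma\circ\chi$ near $t_*$, where $\chi$ is an increasing local homeomorphism fixing $t_*$. Then $\gamma(t)\in\mathcal P$ for all $t$ near $t_*$.*

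*Proof.* Expanding (3) gives
$$v=u+2a-\frac{2a^2g}{(u+a)(u+2a)}+O(g^2),\qquad g'=\frac{u\,g}{u+2a}+O(g^2).$$
In the coordinates $(u,p)$ with $p=ug$, this reads
$$\Phi_a(u,p)=\bigl(u+2a-\omega_a(u)p,\ p\bigr)+O(p^2),$$
where
$$\omega_a(u)=\frac1u-\frac2{u+a}+\frac1{u+2a}=\int_0^\infty e^{-ut}(1-e^{-at})^2\,dt.$$
Therefore $\Psi^{\pm1}(u,p)=(u\mp\kappa(u)p,\ p)+O(p^2)$, with
$$\begin{aligned}\kappa(u)&=\omega_a(u)+\omega_b(u+2a)-\omega_b(u)-\omega_a(u+2b)\\&=2\int_0^\infty e^{-ut}(1-e^{-at})(1-e^{-bt})(e^{-bt}-e^{-at})\,dt\ne0.\end{aligned}$$

Let $U$ be a sufficiently small neighbourhood of $\gamma(t_*)$. Suppose that a forward orbit $(u_n,p_n)$ of $\Psi$ or of $\Psi^{-1}$ stays in $U$ and has $p_0\ne0$. Since $|p_{n+1}-p_n|\le Cp_n^2\le|p_n|/2$, the sign of $p_n$ is constant. Hence $u_n$ is monotone, with $|u_{n+1}-u_n|\ge C^{-1}|p_n|$, and so $\sum|p_n|<\infty$. But then $|p_n|\ge|p_0|\prod_k(1-C|p_k|)>0$ uniformly in $n$, a contradiction. So every such orbit lies on $\mathcal P$.

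For $t$ near $t_*$, one of $\chi,\chi^{-1}$ maps the interval between $t_*$ and $t$ into itself. The corresponding orbit of $\gamma(t)$ stays in $U$. ∎

**Lemma 4.** *Let $K$ be a compact subset of $\{y>0,\ L_a>0\}$. All iterates $\Phi_a^n$, $n\ge0$, are defined on $K$. Along them $u\to\infty$ uniformly, and $ug$ is uniformly bounded.*

*Proof.* For $P\in K$, put $w_0=\sqrt{L_a(P)}$ and $w_1=\sqrt{y(P)}$. Define positive numbers by
$$w_{n+1}^2=w_{n-1}^2+4aw_n.$$
In (3) we have $s^2=L_a+4au$. Hence $\Phi_a^n(P)$ is defined, with $\sqrt{L_a}=w_{2n}$ and $u=w_{2n+1}$. Since $w_n\ge\min(w_0,w_1)$, we get $w_n\to\infty$. This limit and all the estimates below are uniform on $K$.

Put $\sigma_n=w_{n+1}+w_n$ and $\delta_n=w_{n+1}-w_n-a$. Then
$$\delta_n(\sigma_n+a)=-\delta_{n-1}(\sigma_{n-1}-a),\qquad 0<\sigma_n-\sigma_{n-1}=2a+\delta_n+\delta_{n-1}.$$
So $|\delta_n|$ is nonincreasing, and $\sigma_n-\sigma_{n-1}$ is bounded. Consequently
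$$\delta_n+\delta_{n-1}=\delta_{n-1}\,\frac{\sigma_n-\sigma_{n-1}+2a}{\sigma_n+a}=O(1/\sigma_n).$$
It follows that $\sigma_n\sim2an$. For large $n$, the numbers $q_n=|\delta_n|(\sigma_n^2-a^2)$ satisfy
$$q_n=q_{n-1}\Bigl(1+\frac{\delta_n+\delta_{n-1}}{\sigma_{n-1}+a}\Bigr)=q_{n-1}\bigl(1+O(n^{-2})\bigr).$$
They are therefore bounded, so $\delta_n=O(n^{-2})$. Finally, at $\Phi_a^n(P)$ we have $u=O(n)$ and, by (3),
$$2ag=(w_{2n+1}+a)^2-w_{2n+2}^2=-\delta_{2n+1}(\sigma_{2n+1}+a)=O(1/n).\qquad∎$$

## 3. Analytic potentials

### Proof of Theorem A

Order the energies as $\xi_0<\xi_1<\xi_2$. Let $x_i$ be the unique minimum point of $W_{\xi_i}$. These points are distinct, since $Y'(x_i)=\xi_i$. Adding the inequalities $W_{\xi_i}(x_i)<W_{\xi_i}(x_j)$ and $W_{\xi_j}(x_j)<W_{\xi_j}(x_i)$ shows that $x_0<x_1<x_2$.

By Lemma 1 there is a small isochronous well around each $x_i$. This defines $\ell_i$ and $S_i$. On the graph of $Y$ we have $\ell_i>0$ except over $x_i$.

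**Step 1: continuation of the curve.** Let $\gamma:[0,1]\to\mathbb R^2$ parametrize the graph over $[x_0,x_2]$. Let $t_0=0<t_1<t_2=1$ be the parameters of the points over $x_0,x_1,x_2$. Extend $\gamma$ to $\mathbb R$, one unit interval at a time, by the rules
$$\gamma(-t)=S_0^{-1}\gamma(t)\quad(t\ge0),\qquad \gamma(2-t)=S_2\gamma(t)\quad(t\le1).\tag{4}$$
Whenever $S_0^{-1}$ moves a point, it preserves $\ell_0$ and strictly increases $\ell_1$ and $\ell_2$. Whenever $S_2$ moves a point, it preserves $\ell_2$ and strictly increases $\ell_0$ and $\ell_1$. So the extension is defined and continuous, and
$$\ell_i(\gamma(t))>0\qquad\text{for all }t\ne t_i.\tag{5}$$

Near each parameter, $\gamma$ is a homeomorphism onto a regular analytic arc. On $(0,1)$ this is clear. Near $0$ and $1$, isochrony shows that (4) simply continues along the graph of $Y$. At all other parameters it follows by induction from (4) and (5). We do not need $\gamma$ to be a graph, or even injective.

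**Step 2: behaviour at infinity.** Use the coordinates of Lemma 2 for the pair $\xi_0,\xi_2$, so that $S_0=R_0$ and $S_2=R_a$. By (4), $\gamma(t+2)=\Phi_a\gamma(t)$ for $t\ge0$. Lemma 4 with $K=\gamma([2,4])$ shows that $u\to\infty$ and $ug=O(1)$ at $\gamma(t)$ as $t\to+\infty$.

Let $F(t)$ be the value of $y-X^2$ at $\gamma(t)$. If $t>0$ and $\gamma(t)$ has coordinates $(u,g)$, then $\gamma(\pm t)$ has $X=g\pm u$ and $y=u^2$. Thus $F(\pm t)=\mp2ug-g^2$. We conclude that $X\to\pm\infty$ as $t\to\pm\infty$, that $F$ is bounded, and that
$$F(t)+F(-t)\to0\qquad(t\to\infty).\tag{6}$$

**Step 3: the third chord map belongs to $\mathcal P$.** Since $0<\varepsilon_1<\varepsilon_2$ and $1-\beta\varepsilon_2>0$, we also have $1-\beta\varepsilon_1>0$. So in the coordinates $(X,y)$,
$$S_1(P)=P+2k\sqrt{L_b(P)-\nu}\;(1,2b)$$
for some $k>0$ and $\nu\in\mathbb R$, where $1/(2b)=1/\varepsilon_1-\beta$. By (2), $0<b<a$.

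Consider the curve $\gamma|_{(t_1,\infty)}$, and the curve $S_1\circ\gamma|_{(-\infty,t_1)}$ traversed backwards. By Step 1 and (5), both are regular analytic curves. Both have infinite length, because $L_b=(X-b)^2+F\to\infty$ at both ends of $\gamma$ and $S_1$ preserves $L_b$. By isochrony at $\xi_1$, they coincide initially.

Their arclength parametrizations from $\gamma(t_1)$ are analytic on $(0,\infty)$, so they coincide everywhere. Hence there is a decreasing homeomorphism $\rho:(-\infty,t_1)\to(t_1,\infty)$ with $S_1\circ\gamma=\gamma\circ\rho$.

Let $t\to-\infty$, and let $L$ be the common value of $L_b$ at $\gamma(t)$ and $\gamma(\rho(t))$. Computing the difference of their $X$-coordinates in two ways gives
$$\sqrt{L-F(t)}+\sqrt{L-F(\rho(t))}=2k\sqrt{L-\nu}.$$
Here $L\to\infty$ and $F$ is bounded. The leading terms give $k=1$, and the next terms give
$$F(t)+F(\rho(t))\to2\nu.\tag{7}$$
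The number $\limsup_{t\to+\infty}F+\liminf_{t\to-\infty}F$ equals $0$ by (6), and equals $2\nu$ by (7). So $\nu=0$ and $S_1=R_b$.

**Step 4: the curve is $\mathcal P$.** Along $\gamma$ we have $L_a=(u-a)^2-2ag\ge0$, with equality at $t=1$. So $g\ge0$ at $t=1$, while $g\le0$ at a positive parameter where $u=a$. Hence $g=0$ at some $t'>0$, and then at every $t'+2n$ with $n\ge0$.

The maps $T_a(t)=t+2$ and $T_b(t)=\rho(-t)$ are increasing homeomorphisms from $(0,\infty)$ onto half-lines contained in it. They satisfy $\Phi_a\gamma=\gamma T_a$ and $\Phi_b\gamma=\gamma T_b$. So $\chi=(T_aT_b)^{-1}T_bT_a$ is defined and increasing on some half-line $(t_+,\infty)$, where $\Psi\gamma=\gamma\chi$.

Put $t_*=t'+2n$ and $P=\gamma(t_*)$. The set $\gamma^{-1}(P)$ is finite, because $\gamma$ is proper and locally injective. For large $n$ it lies in $(t_+,\infty)$, because $X$ is bounded above on $\gamma((-\infty,t_+])$. Since $\Psi(P)=P$, the strictly increasing map $\chi$ sends this finite set into itself. Therefore $\chi(t_*)=t_*$.

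By Lemma 3, an arc of $\gamma$ lies on $\mathcal P$. By analyticity so does all of $\gamma$, and then so does the whole graph of $Y$. This arc is convex because $W_{\xi_0}$ has a minimum. ∎

### Proof of Corollary D

Fix one of the energies, and let $\Lambda_c$ be the angular momentum of its circular orbit. For $\Lambda$ slightly below $\Lambda_c$, the radial period $\tau$ and the angle $\Delta\varphi$ swept in one radial period are continuous in $\Lambda$. The common period is an integer multiple of $\tau$, and $\Delta\varphi\in2\pi\mathbb Q$. So $\tau$ and $\Delta\varphi$ are constant. Theorem A now shows that $\psi$ is parabolic.

Parametrize the parabola so that $W_\xi=z^2-\Lambda_c^2$. Then $x(z)$ is a polynomial of degree 1 or 2, with $x(0)>0$ and $x'(0)>0$. Let $z_j$ be its complex roots, counted with multiplicity. Put $\eta_j=z_j^2-\Lambda_c^2$ and $\zeta^2=\Lambda_c^2-\Lambda^2$. Then
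$$\frac{\Delta\varphi}{\Lambda}=\int_{-\zeta}^{\zeta}\frac{x'(z)}{x(z)}\,\frac{dz}{\sqrt{\zeta^2-z^2}}=\pi\sum_j\pm(\Lambda^2+\eta_j)^{-1/2}.$$
A double root contributes the same term twice. Distinct roots give distinct $\eta_j$, because $x'(0)\ne0$. The functions $(\Lambda^2+\eta)^{-1/2}$ for distinct $\eta$ are linearly independent, since they have different singularities. The left side is a nonzero multiple of the one with $\eta=0$. So $x$ has only one distinct root $z_1$, and $z_1^2=\Lambda_c^2$.

Thus
$$Y=\xi x+(z-z_1)^2+2z_1(z-z_1),$$
where $x$ is proportional to $z-z_1$ or to $(z-z_1)^2$. These two cases give $\psi=A+\mu r^2$ and $\psi=A-\mu/r$. Convexity gives $\mu>0$. ∎

## 4. Continuous potentials: proof of Theorem B

Apply Lemma 1 at the energy $\xi_0$. Normalize as before Lemma 2, so that the shell becomes $-1\le x\le1$ and the well has depth 1. The graph is then
$$\{(x(z),z^2):-1\le z\le1\},$$
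where $x(z)$ is continuous, strictly increasing, and satisfies $x(z)-x(-z)=2z$. These properties imply
$$0<x(z')-x(z)<2(z'-z)\qquad(z<z').\tag{8}$$
By (1), the slopes corresponding to $\xi_1$ and $\xi_2$ are
$$\varepsilon_i=\frac{4\tau_0^2\,(\xi_i-\xi_0)}{\pi^2\,(r_+^2-r_-^2)}\le\frac4{3\pi^2}<\frac17.$$
In Steps 1 and 2 we fix $i\in\{1,2\}$ and omit the index.

**Step 1: the second well.** The function $f(z)=z^2-\varepsilon x(z)$ is an increasing affine function of $W_{\xi_i}$. By (8),
$$f(z')-f(z)=(z'-z)(z+z'-\theta)\quad\text{for some }\theta\in(0,2\varepsilon).\tag{9}$$
So $f$ strictly decreases on $[-1,0]$ and strictly increases on $[\varepsilon,1]$. Also $f(-1)>f(1)$, and $f<f(1)$ on $[-5/7,1)$. Hence there is a unique $u_*\in(5/7,1)$ with $f(-u_*)=f(1)$, and $f<f(1)$ on $(-u_*,1)$.

Since $W_{\xi_i}\le W_{\xi_0}\le0$ on the shell, the components of the lower sublevel sets are orbits in the shell. By Lemma 1, the interval $[-u_*,1]$ is an isochronous well. Its minimum $m$ is attained at some $z_*\in[0,\varepsilon]$.

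Apply Lemma 2, and define the even function
$$g(z)=x(z)-z-\alpha-\beta z^2.$$
In the coordinates $(X,y)$ the graph is $\gamma(z)=(z+g(z),z^2)$. Along it,
$$L(z):=L_a(\gamma(z))=(z-a)^2-2ag(z)=\frac{2a}{\varepsilon}\bigl(f(z)-m\bigr)\ge0.\tag{10}$$

For $0\le u\le u_*$, let $T(u)$ be the point $v\ge z_*$ with $f(v)=f(-u)$. The map $T$ is continuous and strictly increasing. It satisfies $T(u_*)=1$, and $T(0)<2/7$ by (9). Moreover,
$$\Phi_a\gamma(u)=\gamma(T(u)),\qquad T(u)^2=u^2+4a\sqrt{L(-u)}.\tag{11}$$

Taking $u=u_*$ gives $(1-u_*^2)^2=32a^3(f(1)-m)/\varepsilon$. We also have
$$1-u_*^2=\varepsilon\bigl(x(1)-x(-u_*)\bigr)<2\varepsilon,\qquad f(1)-m\ge f(1)-f(0)>5/7.$$
Hence $a^3<7\varepsilon^3/40$, and so
$$a<3\varepsilon/5<3/35.\tag{12}$$

**Step 2: equioscillation.** Put $G(z)=\int_0^z2t\,g(t)\,dt$. This is an even $C^1$ function. We prove three facts.

*(Z1) If $g(u)=0$ and $0\le u\le u_*$, then $T(u)=u+2a$, $g(u+2a)=0$ and $G(u+2a)=G(u)$.*

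The first two claims follow from (3) and (11). For the third, put $s=u+a$. For $0\le k\le s^2$, the set $\{L\le k\}$ is an interval $[z,z']$ with $z'^2-z^2=4a\sqrt k$, because $R_a$ increases $y$ by $4a\sqrt{L_a}$. By Fubini's theorem,
$$\int_{-u}^{u+2a}\bigl(s^2-L(z)\bigr)\,2z\,dz=\int_0^{s^2}4a\sqrt k\,dk.$$
The same identity holds with $(z-a)^2$ in place of $L(z)$. Subtracting and using (10) gives $G(u+2a)=G(-u)=G(u)$.

*(Z2) If $g(v)=0$ and $2/7\le v\le1$, then $u=v-2a$ lies in $[0,u_*]$ and $g(u)=0$.*

Write $v=T(u)$. Then $L(-u)=L(v)=(v-a)^2$. Since $v>2a$, equation (11) gives $u^2=(v-2a)^2$, so $u=v-2a$. Now $L(-u)=(u+a)^2$, and therefore $g(u)=0$.

*(Z3) The function $g$ has a zero in $[0,1/7]$.*

Indeed, (10) gives $g(z_*)\ge0$ and $g(a)\le0$.

Let $Z$ be the set of zeros of $g$ in $[2/7-2a,\,1]\subset(0,1]$. It is compact, and nonempty by (Z3) and (Z1). By (Z1) and (Z2), each point of $Z$ lies in an arithmetic progression in $Z$ of step $2a$ that starts below $2/7$ and ends above $5/7$. The function $G$ is constant on this progression.

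Since $G'=2zg$, the maximum $M^+$ and the minimum $M^-$ of $G$ on $[\min Z,\max Z]$ are attained on $Z$. Each is therefore attained along such a progression. The interval $J=[2/7,5/7]$ has length greater than $4a$, by (12). Two disjoint progressions of equal step interlace. We conclude:

> On $J$ we have $M^-\le G\le M^+$, and there are four points of $J$ at which $G$ takes the values $M^+$ and $M^-$ alternately.

This holds trivially if $M^+=M^-$.

**Step 3: the two parabolas coincide.** Restore the indices. By construction, $G_1-G_2$ is a polynomial of degree at most 2 in $z^2$. Add constants to $G_1$ and $G_2$ so that $M_i^-=-M_i^+$.

Take the four alternation points of the function with the larger $M_i^+$. At these points $G_1-G_2$ is alternately $\ge0$ and $\le0$. Its third divided difference in the variable $z^2$ vanishes. That difference is a combination of the four values with nonzero coefficients of alternating sign. So all four values are zero, and $G_1\equiv G_2$.

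Thus $g_1=g_2=:g$ and $(\alpha_1,\beta_1)=(\alpha_2,\beta_2)$. The two systems of normal coordinates are the same, and $a_1\ne a_2$ by (2).

**Step 4: the curve is $\mathcal P$.** Let $u\in(0,3/7)$ be a zero of $g$. By (12), $u+2a_i<5/7$. So by (Z1), both $T_1T_2$ and $T_2T_1$ are defined and increasing near $u$, and both send $u$ to $u+2a_1+2a_2$. Lemma 3, with $\chi=(T_1T_2)^{-1}T_2T_1$, shows that $g$ vanishes near $u$.

The zero set of $g$ in $(0,3/7)$ is therefore open and closed. It is nonempty by Step 2. Hence $g=0$ on $[0,3/7]$. Repeated use of (Z1) for $i=1$ gives $g=0$ on $[0,u_*]$, and then on $T_1([0,u_*])=[2a_1,1]$.

Since $g$ is even, the whole graph lies on $\mathcal P$. It is convex because $W_{\xi_0}$ has a well. ∎

## 5. Sharpness: proof of Theorem C

### Part (a)

The function $Y_{\rm He}(x)=2-2\sqrt{1+x/2}$ is analytic for $x>-2$, with $Y_{\rm He}''>0$. By Lemma 2, its graph is an arc of $\mathcal P$ in the normal coordinates of the pair $\xi_0,\xi_2$. We perturb the part between the two tangency points so that the rules (4) continue it analytically.

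Consider the analytic map
$$\Pi(z,s)=(X,y)=\Bigl(\frac{z^2-s^2+a^2}{2a},\ z^2\Bigr),$$
for which $L_a\circ\Pi=s^2$. It identifies $Q=\{z\ge0,\ s\ge0\}\setminus\{(0,0)\}$ with the wedge $\{y\ge0,\ L_a\ge0\}$ minus its vertex. On the line $z+s=a$ it is the regular parametrization $(z,z^2)$ of $\mathcal P$.

Near the two boundary half-axes of $Q$, define respectively
$$\iota_0(z,s)=\bigl(-z,\sqrt{s^2+4az}\bigr),\qquad \iota_2(z,s)=\bigl(\sqrt{z^2+4as},\,-s\bigr).$$
Each is an analytic involution that fixes its half-axis, exchanges the two sides, and preserves the line $z+s=a$. On $Q$ we have $\Pi\iota_0=R_0^{-1}\Pi$ and $\Pi\iota_2=R_a\Pi$.

Glue two copies of $Q$ along the boundary. At a boundary point, take as chart the identity on the first copy and $\iota_j$ on the second. The result is a real-analytic surface $\Sigma$. The exchange $\iota$ of the two copies is analytic, since in the boundary charts it equals $\iota_j$.

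The doubled segment $z+s=a$ is an analytic circle $C\subset\Sigma$, and $\iota$ preserves each side of $C$. Let $H$ be the signed distance to $C$ for an $\iota$-invariant smooth metric. Near $C$ it is smooth, invariant, and without critical points.

By Grauert's theorem [12], every second-countable real-analytic manifold embeds properly and analytically in a Euclidean space. Polynomial approximation in that space gives analytic functions $H_n$ on $\Sigma$ that converge to $H$ in $C^\infty$ near $C$. Average them over $\iota$, and add small constants so that $H_n\not\equiv0$ on $C$. For large $n$, their zero sets near $C$ are $\iota$-invariant analytic circles $C_n\ne C$ that converge to $C$ in $C^\infty$.

The arc $\Pi(C_n\cap Q)$ is not contained in $\mathcal P$. By the invariance of $C_n$ in the boundary charts, it continues analytically through its two ends, and the continuations are its images under $R_0^{-1}$ and $R_a$. Extend it by (4).

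A fixed compact arc of $\mathcal P$ requires only finitely many extension steps. So the extended analytic curves converge to $\mathcal P$ in $C^\infty$ along that arc. In the original coordinates we obtain graphs of analytic, strictly convex functions $Y_n\to Y_{\rm He}$ on $[-1,\,2r_{\max}^2+1]$.

By construction these graphs have the chord maps $S_0$ and $S_2$. By Lemma 1, their periods at $\xi_0$ and $\xi_2$ are those of $\psi_{\rm He}$. By the uniqueness in Lemma 2, they are not parabolic.

Subtracting a constant from $Y_n$ only shifts $\Lambda^2$. So the potentials
$$\psi_n(r)=\frac{Y_n(2r^2)-Y_n(0)}{2r^2}$$
have the same two properties. They are analytic in $r^2$ and converge to $\psi_{\rm He}$ in $C^\infty$ on the ball.

### Part (b)

This construction parallels the one for widely separated energies in [8]. Put $d_j=1/|\xi_j|$. In the potential $-1/r$, the well at energy $\xi_j$ is $0<r<d_j$, and $S_j$ pairs the radii $r$ and $d_j-r$.

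Add to $Y$ a small nonzero smooth bump with compact support in $0<r<d_0/2$. Replace the right half of the well at $\xi_0$ by the image of the new left half under $S_0$. The result is a smooth graph, and its well at $\xi_0$ is isochronous with the Keplerian period.

Inductively, suppose that the modification made so far has compact support in $0<r<d_{j-1}$. It lies in the left half of the well at $\xi_j$, since $d_{j-1}<d_j/2$. Replace the right half of that well by the image of the left half under $S_j$. This changes the graph only where $r>d_j-d_{j-1}>d_{j-1}$, so it does not affect the earlier wells.

If the initial bump is small enough, all these finitely many steps preserve the graph property and the strict monotonicity of each half-well. Lemma 1 then gives the Keplerian periods. On $r<d_0$ the graph agrees with Kepler's parabola on an open set but not everywhere, so it is not parabolic.

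### Part (c)

For $-1/r$ and the shell $0<r<d_0$, we have $\tau_0^2=\pi^2d_0^3/2$. Hence
$$\frac{\pi^2}{6}\,\frac{d_0^2}{\tau_0^2}=\frac{|\xi_0|}{3}.$$
With a constant larger than $\pi^2/6$, condition (1) therefore admits energies $\xi_1<\xi_2$ with $3d_0/2<d_1<d_2<2d_0$. Their orbits in the shell stay in the region $r>d_1-d_0$, and $d_1-d_0>d_0/2$.

Perform only the first step of (b). Place the bump so close to $d_0/2$ that it and its image both lie in $r<d_1-d_0$. For a small bump, $W_{\xi_1}$ and $W_{\xi_2}$ remain strictly decreasing there, so the orbits of these energies in the shell are unchanged. All the other hypotheses of Theorem B hold, but the potential is not parabolic on the shell. ∎
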